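\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Classification of complete Hamiltonian flows]
{Classification of complete Hamiltonian flows on the matrix affine Poisson space}
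\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all polynomials whose Hamiltonian flows on the matrix affine
Poisson space $(M_{m,n},\pi_{m,n})$ are complete. The Newton polytope of a
polynomial $h$ defines a Poisson subalgebra $Z_h$, and we prove that the flow of
$h$ is complete if and only if $Z_h$ is Poisson commutative. Every complete flow
is quasi-exponential, and the number of terms is bounded explicitly in terms of
$\deg h$, $m$ and $n$. This extends the theorem of Gekhtman and Yakimov from
minors to its full range of validity. The criterion also holds on simply
connected complex simple groups and on their double Bruhat cells.

In the theta basis of $\C[M_{m,n}]$ the criterion becomes a finite system of
inequalities between the exponents that occur in $h$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The space $M_{m,n}$ of complex $m\times n$ matrices carries the quadratic
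Poisson structure $\pi_{m,n}$ with brackets
\begin{equation}\label{bracket}
\{x_{ij},x_{kl}\}=(\sign(k-i)+\sign(l-j))\,x_{il}x_{kj}.
\end{equation}
For a polynomial $h$ set $D_h=\{\,\cdot\,,h\}$. We call $h$ \emph{complete} if
all integral curves of the vector field $D_h$ are defined on the whole of $\C$.
A \emph{quasi-polynomial} is a finite sum $\sum_a p_a(t)\exp(\alpha_at)$ with
polynomials $p_a$ and distinct $\alpha_a\in\C$.

Motivated by work of Kostant and Wallach \cite{KW}, Gekhtman and Yakimov
\cite[Theorem 2.2]{GY} proved that every minor is complete. They showed that
along the flow of an $r\times r$ minor the matrix entries are quasi-polynomials
with $\deg p_a\le 2r-1$. Lu and Mi \cite{LM} obtained completeness and
quasi-polynomial dynamics, which they called property $\mathcal Q$, for the
Fomin--Zelevinsky twisted generalized minors on all double Bruhat cells. Lu and
Yu \cite{LY} did the same for the coordinate functions of Bott--Samelson charts.
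These results concern particular families of Hamiltonians. Classifications of
complete algebraic vector fields are known on $(\C^*)^N$, by Anders\'en
\cite{An}, and on $\C^2$, by Brunella \cite{Br}. We are not aware of an earlier
characterization of the complete Hamiltonians on $(M_{m,n},\pi_{m,n})$.

Let $z_{ij}$ be the largest minor with consecutive rows and columns whose lower
right entry is $x_{ij}$. Every polynomial $h$ is a Laurent polynomial in the
$z_{ij}$. Let $\sigma_h$ be the convex cone generated by its exponents, and let
$Z_h$ be the algebra of all polynomials on $M_{m,n}$ whose exponents lie in
$\sigma_h$. Our main result (Theorem \ref{main}) is the following.

\medskip
\emph{A polynomial $h$ is complete if and only if $Z_h$ is Poisson commutative.
In that case all matrix entries are quasi-polynomials along all integral curves
of $h$.}
\medskip

In particular, completeness depends only on the cone $\sigma_h$, and property
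$\mathcal Q$ is a consequence of completeness. We prove this in Section
\ref{crit} for a class of affine Poisson varieties which also contains the simply
connected complex simple groups and their double Bruhat cells.

Section \ref{dyn} describes the dynamics. Let $2d$ be the generic rank of
$\pi_{m,n}$. For a complete $h$ of degree $k$, the quasi-polynomial of each entry
satisfies
\[
\sum_a(\deg p_a+1)\le(4k+1)^d,
\]
and for generic initial conditions the $p_a$ are constants. It follows that
completeness is equivalent to the vanishing of $mn$ explicit determinants. We
also show that the complete Hamiltonians of bounded degree form a finite union of
Poisson commutative linear subspaces. A linear combination of minors is complete
exactly when the minors in it Poisson commute. Products are more delicate:
$\Delta_{12,12}\Delta_{34,34}$ is complete on $M_{4,4}$, although its factors do
not commute, while $x_{11}x_{22}x_{33}$ is not complete on $M_{3,3}$.

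In Section \ref{theta} we make the criterion combinatorial, using the theta basis
$\{\vt_g\}$ of Gross, Hacking, Keel and Kontsevich \cite{GHKK}. Define the
skew-symmetric form $\om$ by $\{z^a,z^b\}=\om(a,b)z^{a+b}$. We prove (Theorem
\ref{class}):

\medskip
\emph{A polynomial $h=\sum_{g\in S}c_g\vt_g$, with all $c_g\ne0$, is complete if
and only if $\om(a,g)\le0$ for every $g\in S$ and every exponent $a$ of $h$.}
\medskip

The necessity of our criterion comes from degenerating the flow to an edge of the
Newton polytope of $h$. The use of the maximum principle to restrict limits of
complete vector fields goes back to Buzzard--Forn\ae ss \cite{BF} and
Forstneri\v c \cite{Fo}. The resulting inequality is similar to the convexity
along broken lines in \cite[Section 8]{GHKK}. Sufficiency rests on the finite
generation of adjoint rings \cite{BCHM,CL}, applied by the standard device of
splitting off an ample part of the boundary of an affine variety. Section
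\ref{theta}, and only that section, uses the preprint \cite{CMMM} of Cheung,
Magee, Mandel and Muller.

\section{A criterion for completeness of Hamiltonian flows}\label{crit}

\subsection{Log-canonical charts}
Let $V$ be a smooth irreducible complex affine Poisson variety of dimension $N$,
and let $A=\C[V]$. We say that $z_1,\dots,z_N\in A$ form a \emph{chart} if the
following hold.
\begin{enumerate}
\item[(C1)] The $z_i$ are algebraically independent and
$A\subset\C[z_1^{\pm1},\dots,z_N^{\pm1}]$.
\item[(C2)] $\{z^a,z^b\}=\om(a,b)z^{a+b}$ for an integral skew-symmetric form
$\om$ on $\Z^N$.
\item[(C3)] The rational form $\Omega=\bigwedge_i dz_i/z_i$ does not vanish along
any divisor of $V$.
\end{enumerate}
The open set $T=\{z_1\cdots z_N\neq0\}$ of $V$ is then an algebraic torus.

For $X\in M_{m,n}$ let $X_{I,J}$ be the submatrix with rows $I$ and columns $J$.
For $|I|=|J|$ put $B=X_{I,J}$ and $\Delta_{I,J}=\det B$, and let $B^\#$ be the
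adjugate of $B$. The Leibniz rule and \eqref{bracket} give
\begin{equation}\label{minor}
\{x_{kl},\Delta_{I,J}\}=X_{k,J}\,(B^\#S_k+S'_lB^\#)\,X_{I,l},
\end{equation}
where $S_k$ and $S'_l$ are the diagonal matrices with entries $\sign(i-k)$,
$i\in I$, and $\sign(j-l)$, $j\in J$. The term with $S_k$ vanishes for $k\in I$,
and the term with $S'_l$ vanishes for $l\in J$. Set
\[
z_{ij}=\Delta_{[i-r+1,i],[j-r+1,j]},\quad r=\min(i,j),\qquad z_{i0}=z_{0j}=1 .
\]
The next lemma is well known, cf.\ \cite{GSV1}.

\begin{lemma}\label{chart}
The minors $z_{ij}$, $1\le i\le m$, $1\le j\le n$, form a chart on
$(M_{m,n},\pi_{m,n})$.
\end{lemma}

\begin{proof}
The difference $z_{ij}-z_{i-1,j-1}x_{ij}$ only involves the entries $x_{kl}$ with
$k\le i$, $l\le j$, $(k,l)\ne(i,j)$. This gives (C1) by induction. It also shows
that the Jacobian matrix of the $z_{ij}$ is triangular, so that
\[
\Omega=\pm\bigwedge dx_{ij}\Big/\prod_{i=m\text{ or }j=n}z_{ij}.
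\]
This proves (C3). For $k\le i$, formula \eqref{minor} gives
$\{x_{kl},z_{ij}\}=(\alpha_k+\beta_l)x_{kl}z_{ij}$ with integers $\alpha_k$ and
$\beta_l$. Hence $\{\Delta,z_{ij}\}\in\Z\Delta z_{ij}$ for every minor $\Delta$
in the first $i$ rows, and (C2) follows.
\end{proof}

\begin{remark}\label{groups}
Let $G$ be a simply connected complex simple group with a suitably scaled standard
Poisson structure. On a double Bruhat cell $G^{u,v}$, the generalized minors of
an initial cluster satisfy (C1) and (C2) \cite{BFZ,GSV2}. On $T$, the Poisson
bivector and the vector fields of the maximal torus have constant coefficients in
the frame $z_i\partial/\partial z_i$. The cell is a single torus orbit of
symplectic leaves \cite{KZ}. Hence $\Omega^{-1}$ is a constant multiple of the
wedge product of a power of the bivector with some of these vector fields, and
(C3) holds. By the same argument, the chart of the open cell is a chart on $G$.
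\end{remark}

\subsection{Newton polytopes and the main theorem}
Fix a chart on $V$. Let $\cN(f)\subset\R^N$ denote the Newton polytope of a
Laurent polynomial $f$, with $\cN(0)=\emptyset$. For a linear functional $v$, let
$\deg_vf$ be the maximum of $v$ on $\cN(f)$, and let $f_v$ be the sum of the
terms of $f$ at which it is attained.

Let $\Gamma$ be a prime divisor on a smooth variety birational to $V$, and set
$u_\Gamma(a)=-\ord_\Gamma z^a$. Then
\begin{equation}\label{ord}
-\ord_\Gamma f\le\deg_{u_\Gamma}f
\end{equation}
for all Laurent polynomials $f$. We call $\Gamma$ \emph{toric} if equality always
holds. Every primitive integral functional is $u_\Gamma$ for some toric $\Gamma$.
We recall a standard fact.

\begin{lemma}\label{poles}
The form $\Omega$ has at most a simple pole along $\Gamma$. It has a pole if and
only if $\Gamma$ is toric.
\end{lemma}

\begin{proof}
After a monomial change of variables we have $\ord_\Gamma z_i=0$ for $i\ge2$. Let
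$r=\ord_\Gamma z_1$. Then $\Omega$ has at most a simple pole, with residue
$r\bigwedge_{i\ge2}(dz_i/z_i)|_\Gamma$. The residue is nonzero exactly when
$r\ne0$ and $z_2|_\Gamma,\dots,z_N|_\Gamma$ are algebraically independent. This
is equivalent to equality in \eqref{ord} for all $f$.
\end{proof}

Let $U\subset V$ be the complement of the polar divisor of $\Omega$. It is a
smooth affine variety containing $T$, and $\Omega$ is regular and nowhere zero on
it. Fix a nonzero $h\in A$. Put $P=\cN(h)$, and let $\sigma=\sigma_h$ be the
convex cone generated by $P$. Define
\[
Z_h=\{f\in A\mid\cN(f)\subset\sigma\}
\]
and, for nonzero $f\in\C[U]$,
\[
\cM(f)=\{f'\in\C[U]\mid\cN(f')\subset\cN(f)+\sigma\}.
\]
By (C2), $Z_h$ is a Poisson algebra containing $h$, and $\cM(f)$ is a
$Z_h$-module stable under $D_h$. Moreover,
\begin{equation}\label{inA}
\cM(f)\subset A\ \text{ for } f\in A,\qquad\text{and so}\quad\cM(1)=Z_h .
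\end{equation}
Indeed, each component $\Gamma$ of $V\setminus U$ is toric. Thus $u_\Gamma\le0$
on $\cN(f)$ and on $\sigma$, and the elements of $\cM(f)$ have no pole along
$\Gamma$.

Our main result is:

\begin{theorem}\label{main}
Let $V$ be a smooth affine Poisson variety with a chart, for example
$(M_{m,n},\pi_{m,n})$. For a nonzero $h\in A$ the following are equivalent.
\begin{enumerate}
\item[(a)] $h$ is complete.
\item[(b)] $Z_h$ is Poisson commutative.
\item[(c)] Every $f\in A$ satisfies an equation
\[
D_h^Rf+c_1D_h^{R-1}f+\dots+c_Rf=0\quad\text{with }c_i\in Z_h,\ D_hc_i=0 .
\]
\item[(d)] Every $f\in A$ restricts to a quasi-polynomial on every local integral
curve of $h$.
\end{enumerate}
If these conditions hold, then every element of $Z_h$ is complete.
\end{theorem}

We prove (a)$\Rightarrow$(b) in \S\ref{nec} and the remaining implications in
\S\ref{suf}.

\subsection{Necessity of the criterion}\label{nec}
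Throughout this subsection $h$ is complete. Let $e_1,\dots,e_N$ be the standard
basis of $\Z^N$, and set
\[
w_p=\om(\,\cdot\,,p),\qquad \ell(p)=\om(e_1+\dots+e_N,p).
\]
A vertex of $\cN(f)+P$ is uniquely a sum $a+p$ of vertices $a\in\cN(f)$ and
$p\in P$, and we always write it in this way. We use two elementary facts.
\begin{enumerate}
\item[(P1)] If a linear functional is not maximal on a polytope at a given vertex,
then it increases along some edge issuing from that vertex.
\item[(P2)] If $v$ attains its maximum on $P$ at the vertex $p$, then $\cN(f)+P$
has a vertex $a+p$ with $v(a)=\deg_vf$.
\end{enumerate}
To see (P2), perturb $v$ generically into the normal cone of $p$.

\begin{proposition}\label{edge}
{\rm(i)} Let $0\ne f\in A$. Let $a+p$ and $b+q$ be the endpoints of an edge of
$\cN(f)+P$, and let $\xi$ be the primitive vector pointing from the first to the
second. If $\om(\xi,p)>0$, then
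\[
\om(b,q)\ge\om(a,p),
\]
and the inequality is strict when $p=q$.

{\rm(ii)} If $[p,q]$ is an edge of $P$ and $\om(q,p)>0$, then $\ell(q)>\ell(p)$.
\end{proposition}

\begin{proof}
(i) Write $q=p+k\xi$ and $b=a+l\xi$ with $k,l\ge0$, and put
$r=\om(a,\xi)/\om(\xi,p)$. Then
\[
\om(b,q)-\om(a,p)=(l+rk)\,\om(\xi,p).
\]
If $k=0$, then $l>0$ and we are done. Assume $k>0$. We must show that $l+rk\ge0$.

Choose an integral $v$ that is maximal on $\cN(f)+P$ exactly along the edge. Then
\[
h_v=z^p\,\Phi(y),\qquad f_v=z^a\,\Psi(y),\qquad y=z^\xi,
\]
where $\Phi$ and $\Psi$ are polynomials of degrees $k$ and $l$ with nonzero
constant terms. Fix $x\in T$ with $c=h_v(x)\ne0$, and let $\gamma$ be the integral
curve of $h_v$ through $x$. By (C2), along $\gamma$ we have
$y(t)=y(0)\exp(c\,\om(\xi,p)t)$ and, for all $a'\in\Z^N$,
\begin{equation}\label{limit}
z^{a'}(t)=\const\cdot\exp(c\,\om(a',p)t)\,\Phi(y(t))^{\om(a',\xi)/\om(\xi,p)} .
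\end{equation}
Thus $\gamma$ continues analytically, inside $T$, along every path that avoids the
zeros of $\Phi(y(t))$.

For $s>0$ let $\delta_s$ be the Poisson automorphism of $T$ with
$z^{a'}\circ\delta_s=s^{v(a')}z^{a'}$. Put
\[
h^{(s)}=s^{-\deg_vh}\,h\circ\delta_s,\qquad f^{(s)}=s^{-\deg_vf}\,f\circ\delta_s .
\]
These tend coefficientwise to $h_v$ and $f_v$ as $s\to\infty$. Let $\gamma_s$ be
the local integral curve of $h^{(s)}$ through $x$. Up to a rescaling of time,
$\delta_s\circ\gamma_s$ is an integral curve of $h$. Since $h$ is complete and $f$
is regular on $V$, the germ $f^{(s)}\circ\gamma_s$ extends to an entire function
$\varphi_s$.

Let $t_0$ be a zero of $\Phi(y(t))$. Take a path from $0$ that avoids all such
zeros and ends by running around a small circle centered at $t_0$. By continuous
dependence of solutions on parameters, $\gamma_s$ continues along this path for
large $s$, and $\varphi_s$ converges to the continuation of $f_v\circ\gamma$
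uniformly near each point of the path. By the maximum principle, $\varphi_s$
converges uniformly on the disc bounded by the circle. Therefore
\[
f_v\circ\gamma=\const\cdot\exp(c\,\om(a,p)t)\,\Phi(y(t))^r\,\Psi(y(t))
\]
extends holomorphically to $t_0$. The map $t\mapsto y(t)$ is a covering of $\C^*$.
Hence $\ord_\zeta\Psi+r\ord_\zeta\Phi\ge0$ for every root $\zeta$ of $\Phi$.
Summing over these roots gives $l+rk\ge0$.

(ii) Part (i) for $f=z_i$ gives $\om(e_i,q-p)\ge0$ for all $i$. These numbers are
not all zero, because $\om(p,q-p)\ne0$.
\end{proof}

For nonzero $f\in A$ define the integer
\[
\kappa(f)=\max\{\,|\om(a,p)|\ \mid\ a+p\text{ is a vertex of }\cN(f)+P\,\}.
\]

\begin{lemma}\label{slope}
If $0\ne f\in A$ and $0\neq f'\in\cM(f)$, then $\kappa(f')\le\kappa(f)$.
\end{lemma}

\begin{proof}
By \eqref{inA}, $f'\in A$. Choose a vertex $a+p$ of $\cN(f')+P$ with $\om(a,p)$
maximal and, subject to this, with $\ell(p)$ maximal. We claim that $w_p$ attains
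its maximum on $\cN(f')+P$ at $a+p$.

If not, (P1) gives an edge from $a+p$ to a vertex $b+q$ whose direction $\xi$
satisfies $\om(\xi,p)>0$. If $q=p$, then $\om(b,q)>\om(a,p)$ by Proposition
\ref{edge}. If $q\ne p$, then $[p,q]$ is an edge of $P$ with $\om(q,p)>0$, so
$\om(b,q)\ge\om(a,p)$ and $\ell(q)>\ell(p)$. Both cases contradict the choice of
$a+p$.

By the claim, $w_p\le w_p(p)=0$ on $P$, and hence on $\sigma$. As
$a\in\cN(f)+\sigma$, we get $\om(a,p)\le\deg_{w_p}f$. By (P2),
$\deg_{w_p}f\le\kappa(f)$. This bounds $\om(a,p)$ from above for all vertices of
$\cN(f')+P$. The lower bound follows by changing the sign of the bracket.
\end{proof}

For a face $\tau$ of $\sigma$ and $f\in Z_h$, let $\rho_\tau(f)$ be the sum of the
terms of $f$ with exponents in $\tau$. The map $\rho_\tau\colon Z_h\to\C[T]$ is a
homomorphism of Poisson algebras.

\begin{proposition}\label{face}
There is a face $\tau$ of $\sigma$ such that $\om$ vanishes on $\tau\times\tau$
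and $\rho_\tau$ is injective. In particular, $Z_h$ is Poisson commutative.
\end{proposition}

\begin{proof}
The map $\rho_\sigma$ is injective. Let $\tau$ be a minimal face for which
$\rho_\tau$ is injective, and write $\tau=\sigma\cap\ker v$ with $v\le0$ on
$\sigma$. Since $\rho_\tau(h)\ne0$, the set $Q=P\cap\tau$ is nonempty. It is the
face of $P$ on which $v$ is maximal, and it generates $\tau$.

Suppose that $\om$ does not vanish on $\tau\times\tau$. Among the vertices $p$ of
$Q$ with $w_p|_\tau\ne0$, choose one with $\ell(p)$ maximal. If $w_p$ were
positive somewhere on $Q$, then (P1) would give an edge $[p,q]$ of $Q$ with
$\om(q,p)>0$. Then $w_q|_\tau\neq0$, and $\ell(q)>\ell(p)$ by Proposition
\ref{edge}(ii), which is impossible. So $w_p\le0$ on $\tau$, and
$\tau'=\tau\cap\ker w_p$ is a proper face of $\tau$.

Let $0\ne f\in Z_h$. Since $\rho_\tau(f)\ne0$, we have $\deg_vf=0$. By (P2) there
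is a vertex $a+p$ of $\cN(f)+P$ with $a\in\tau$. Lemma \ref{slope} gives
$\kappa(f)\le\kappa(1)=0$, so $a\in\tau'$ and $\rho_{\tau'}(f)\ne0$. Thus
$\rho_{\tau'}$ is injective, contrary to the minimality of $\tau$.
\end{proof}

\subsection{Sufficiency of the criterion}\label{suf}
We need the following form of the finite generation theorem of Birkar, Cascini,
Hacon and McKernan \cite{BCHM}.

\begin{theorem}[{\cite[Theorem A]{CL}}]\label{adjoint}
Let $Y$ be a smooth complex projective variety and $H$ an ample $\Q$-divisor on
$Y$. Let $B_1,B_2$ be $\Q$-divisors with coefficients in $[0,1)$ such that the
support of $B_1+B_2$ has simple normal crossings. Then the ring
\[
\bigoplus_{k,l\ge0}H^0\big(Y,\lfloor k(K_Y+H+B_1)+l(K_Y+H+B_2)\rfloor\big)
\]
is finitely generated.
\end{theorem}

\begin{proposition}\label{finite}
For any nonzero $h\in A$ and $f\in\C[U]$, the algebra $Z_h$ is finitely generated
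and $\cM(f)$ is a finitely generated $Z_h$-module.
\end{proposition}

\begin{proof}
Let $P_1$ be the convex hull of $P\cup\{0\}$ and let $P_2=\cN(f)$. Put
\[
\cR_{k,l}=\{f'\in\C[U]\mid\cN(f')\subset kP_1+lP_2\},\qquad
\cR=\bigoplus_{k,l\ge0}\cR_{k,l}.
\]
It suffices to show that $\cR$ is finitely generated. For then
$\bigoplus_k\cR_{k,0}$ is a finitely generated algebra, $\bigoplus_k\cR_{k,1}$ is
a finitely generated module over it, and their images in $\C[U]$ are $Z_h$ and
$\cM(f)$.

1. Let $\psi_i(u)$ be the maximum of $u$ on $P_i$. Let $\Sigma$ be the set of
primitive ray generators of a complete fan refining the normal fans of $P_1$ and
$P_2$. Then $kP_1+lP_2$ is cut out by the inequalities
$u\le k\psi_1(u)+l\psi_2(u)$, $u\in\Sigma$.

Since $\Omega$ is regular on the smooth variety $U$, Lemma \ref{poles} shows that
no toric divisor has a center on $U$. Start with the closure of $U$ in a
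projective space, whose boundary is the support of an effective ample divisor.
By blowups centered in the boundary, extract the toric divisors given by $\Sigma$
\cite[Lemma 2.45]{KM} and then resolve the singularities. Each blowup preserves
the existence of such an ample divisor. We obtain a smooth projective $Y\supset U$
with the following properties:
\begin{itemize}
\item $E=Y\setminus U$ is a simple normal crossing divisor;
\item each $u\in\Sigma$ is $u_\Gamma$ for a toric component $\Gamma$ of $E$;
\item there is an ample $\Q$-divisor $H$ with support $E$ and all coefficients in
$(0,1)$.
\end{itemize}

2. Let $K_Y$ be the divisor of $\Omega$ and put $W=K_Y+E$. By (C3) and Lemma
\ref{poles}, $W$ is effective, is supported on $E$, and has no toric component.
Define $\Theta_i=\sum_{\Gamma\subset E}\psi_i(u_\Gamma)\Gamma$. For all integers
$j,k,l\ge0$ we have
\begin{equation}\label{sections}
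H^0(Y,\,jW+k\Theta_1+l\Theta_2)=\cR_{k,l}.
\end{equation}
The inclusion $\supset$ follows from \eqref{ord}. Conversely, a section is regular
on $U$, and the bounds on its poles along the toric components of $E$ include the
inequalities that define $kP_1+lP_2$.

3. Choose an integer $j$ so large that the divisors $B_i=E-H+\Theta_i/j$ have all
coefficients in $(0,1)$. Then $K_Y+H+B_i=W+\Theta_i/j$. By \eqref{sections}, $\cR$
is the subring of the ring in Theorem \ref{adjoint} formed by the components with
$k,l\in j\Z$. It is the ring of invariants of a finite group, so it is finitely
generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{face} gives (a)$\Rightarrow$(b). If (b) holds, then $D_h$ is a
$Z_h$-linear endomorphism of the finitely generated module $\cM(f)$, and (c)
follows from the Cayley--Hamilton theorem. The coefficients in (c) are constant
along integral curves, so (c) implies (d). If (d) holds, embed $V$ as a closed
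subvariety of an affine space. Each local integral curve then extends to an entire
curve. By the identity theorem, this curve lies in $V$ and is an integral curve.
This proves (a). Finally, $Z_{h'}\subset Z_h$ for all nonzero $h'\in Z_h$.
\end{proof}

\section{Dynamics of complete flows and Hamiltonian group actions}\label{dyn}

\subsection{The exponents of a complete flow}
Let $2d$ be the rank of $\om$. It equals the generic rank of the Poisson structure
of $V$.

\begin{theorem}\label{bound}
Let $h$ be complete and $0\ne f\in A$. There is a monic polynomial
$\mu\in Z_h[\zeta]$ with nonzero discriminant such that
\[
\mu(D_h)f=0,\qquad \deg\mu\le(2\kappa(f)+1)^d .
\]
\end{theorem}

\begin{proof}
Write $D=D_h$, $Z=Z_h$ and $\kappa=\kappa(f)$. Let $\mu$ be the monic polynomial
of least degree $R$, with coefficients in the kernel of $D$ on $\C(V)$, such that
$\mu(D)f=0$. By Theorem \ref{main}(c), $\mu$ divides a monic polynomial in
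$Z[\zeta]$. The ring $Z$ is integrally closed in $\C(V)$, being an intersection of
$A$ with valuation rings. Hence $\mu\in Z[\zeta]$. The Wronskian of
$f,Df,\dots,D^{R-1}f$ is nonzero, so these elements stay linearly independent over
the constants of any differential extension of $\C(V)$.

1. \emph{The roots of $\mu$ are simple.} By Proposition \ref{finite}, $D$ is a
locally finite derivation of the $\Frac Z$-algebra $\C[U]\otimes_Z\Frac Z$. The
nilpotent part of its Jordan decomposition is again a derivation. If it is
nonzero, then a multiple of it by an element of $Z$ is a nonzero locally nilpotent
derivation of $\C[U]$. In that case $U$ contains an open subset of the form
$U'\times\C$. The nonzero regular form $\Omega$ on $U'\times\C$ has a pole of order
at least two along $U'\times\{\infty\}$, contrary to Lemma \ref{poles}. So $D$ is
semisimple, and $\mu$ is squarefree.

2. \emph{Eigenvectors.} Given an integral functional $u$, choose a total order on
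the group $\Q^N$ that refines $u$. Let $\cH_u$ be the field of Hahn series
$\sum_{a\in\Q^N}c_az^a$, in which every nonempty subset of the support has a
greatest element. It contains $\C(V)$ and is algebraically closed \cite{Ma}. The
derivation $D$, the degree $\deg_u$ and the top part $(\,\cdot\,)_u$ extend to it
termwise. If $\lambda\in\cH_u$ is a root of $\mu$, then $D\lambda=0$. Dividing
$\mu$ by $\zeta-\lambda$, we obtain
\begin{equation}\label{eigen}
\psi=\sum_{i<R}c_iD^if\ne0\quad\text{with }Dc_i=0,\quad D\psi=\lambda\psi .
\end{equation}

3. \emph{The form of the roots.} Let $\tau=\sigma\cap\ker v$ be the face from
Proposition \ref{face}, where $v$ is integral and $v\le0$ on $\sigma$. Put
$\rho=\rho_\tau$ and $\rho(h)=\sum_ph_pz^p$. Define the \emph{weight} of $z^a$ to
be the functional $\chi=\om(a,\cdot\,)|_\tau$, and set
\[
\lambda_\chi=\sum_p\chi(p)h_pz^p .
\]
The derivation $\bar D=\{\,\cdot\,,\rho(h)\}$ acts on series of weight $\chi$ as
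multiplication by $\lambda_\chi$. Each $\lambda_\chi$ has weight zero, because
$\tau$ is isotropic. Also $\lambda_\chi\ne0$ for $\chi\ne0$, because the exponents
of $\rho(h)$ generate $\tau$.

The roots $\lambda$ of $\mu$ in $\cH_v$ have $\deg_v\lambda\le0$, and their
components $\bar\lambda$ of degree zero are the roots of $\rho(\mu)$. From
$D\lambda=0$ we get $\bar D\bar\lambda=0$, so $\bar\lambda$ has weight zero. From
\eqref{eigen} we get $\bar D\psi_v=\bar\lambda\psi_v$. Taking a nonzero weight
component of $\psi_v$ shows that $\bar\lambda=\lambda_\chi$ for some $\chi$. Since
$\rho$ is injective, step 1 shows that
\[
\rho(\mu)=\prod_{\chi\in\Xi}(\zeta-\lambda_\chi)
\]
for a set $\Xi$ of $R$ distinct weights.

4. \emph{Bounds for the weights.} Let $p$ be a vertex of $P\cap\tau$. We claim that
$\chi(p)\in\Z\cap[-\kappa,\kappa]$ for all $\chi\in\Xi$. Choose an integral $u$
that is maximal on $P$ only at $p$, and put
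\[
\Pi(\zeta)=\prod_{j=-\kappa}^{\kappa}(\zeta-jh),\qquad \beta=(2\kappa+1)u(p)-1 .
\]
Let $0\ne f'\in\cM(f)$. For every vertex $a$ of $\cN(f'_u)$, the point $a+p$ is a
vertex of $\cN(f')+P$. By Lemma \ref{slope} and convexity,
$\om(a,p)\in\Z\cap[-\kappa,\kappa]$ for all exponents $a$ of $f'_u$. Hence the top
terms cancel in $\Pi(D)f'$, and
\[
\deg_u\Pi(D)f'\le\deg_uf'+\beta .
\]
Now let $\lambda\in\cH_u$ be a root of $\mu$ and let $\psi$ be as in
\eqref{eigen}. Iterating the last inequality gives
$\deg_u(\Pi(\lambda)^s\psi)=\deg_u(\Pi(D)^s\psi)\le s\beta+\const$ for all
$s\ge1$. Therefore $\deg_u\Pi(\lambda)\le\beta$.

It follows that the $i$-th elementary symmetric function $\epsilon_i\in Z$ of the
elements $\Pi(\lambda)$ has $\deg_u\epsilon_i\le i\beta$. The same bound holds for
$\rho(\epsilon_i)$, which is a sum of some of the terms of $\epsilon_i$. The
$\rho(\epsilon_i)$ are the elementary symmetric functions of the Laurent
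polynomials $\prod_j(\lambda_\chi-j\rho(h))$, $\chi\in\Xi$. So each of these has
$\deg_u\le\beta$. In particular, its coefficient of $z^{(2\kappa+1)p}$, which is
$h_p^{2\kappa+1}\prod_j(\chi(p)-j)$, vanishes. This proves the claim.

5. Since $\tau$ is isotropic, its span has dimension at most $d$ modulo the radical
of $\om$. A weight is therefore determined by its values at a fixed set of at most
$d$ vertices of $P\cap\tau$. Step 4 gives $R\le(2\kappa+1)^d$.
\end{proof}

\subsection{The flows on $(M_{m,n},\pi_{m,n})$}
We first solve the equations of motion of a minor. The answer shows that the
degree bound $2r-1$ of \cite{GY} can be replaced by $2$, for minors of any size.

\begin{lemma}\label{minors}
Let $\Delta$ be a minor and $D=D_\Delta$. Every entry $x_{kl}$ satisfies
$D^2x_{kl}=\Delta^2x_{kl}$ or $D^3x_{kl}=4\Delta^2Dx_{kl}$.
\end{lemma}

\begin{proof}
Let $\Delta=\Delta_{I,J}$. It suffices to work on the set $\Delta\ne0$. By
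\eqref{minor}, the block $B$ is constant along the flow, and for $k\notin I$,
$l\notin J$ we have
\[
X_{k,J}(t)=X_{k,J}(0)B^{-1}\exp(t\Delta S_k)B,\qquad
X_{I,l}(t)=B\exp(t\Delta S'_l)B^{-1}X_{I,l}(0).
\]
Formula \eqref{minor} also shows that $x_{kl}-X_{k,J}B^{-1}X_{I,l}$ is constant.
The diagonal entries of $S_k$ and $S_l'$ are $\pm1$. So $X_{k,J}$ and $X_{I,l}$
involve only the exponents $\pm\Delta$, and $x_{kl}$ only $0$ and $\pm2\Delta$.
\end{proof}

\begin{theorem}\label{matrix}
Let $h\in\C[M_{m,n}]$ be a polynomial of degree $k$, and let $R=(4k+1)^d$. Then $h$
is complete if and only if
\begin{equation}\label{hankel}
\det\big(D_h^{\,r+s}x_{ij}\big)_{r,s=0}^{R}=0\quad\text{for all }i,j .
\end{equation}
In that case, along every integral curve each entry has the form
\[
x_{ij}(t)=\sum_ap_a(t)\exp(\alpha_at),\qquad\sum_a(\deg p_a+1)\le R .
\]
The exponents $\alpha_a$ are roots of a monic polynomial with coefficients in
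$Z_h$, evaluated at the initial point. For initial points outside a hypersurface,
all $p_a$ are constants.
\end{theorem}

\begin{proof}
Let $h$ be complete and put $x=x_{ij}$. By Lemma \ref{minors}, along the flow of
the minor $x$, and away from $x=0$, the function $h$ is a linear combination of
the functions $\exp(sxt)$ with $s\in\Z$, $|s|\le2k$. Hence
\[
\prod_{s=-2k}^{2k}(D_x-sx)\,h=0 .
\]
If $a+p$ is a vertex of $\cN(x)+P$, the coefficient of $z^{p+(4k+1)a}$ on the left
is a nonzero multiple of $\prod_s(\om(p,a)-s)$. Thus $\kappa(x)\le2k$. Theorem
\ref{bound} now gives \eqref{hankel} and the description of the curves. The
hypersurface is the zero set of the product of the discriminants.

Conversely, let $\varphi$ be the restriction of $x_{ij}$ to a local integral curve.
By \eqref{hankel}, the Wronskian of the analytic functions
$\varphi,\varphi',\dots,\varphi^{(R)}$ vanishes. So they are linearly dependent
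over $\C$, and $\varphi$ is a quasi-polynomial. Hence $h$ is complete.
\end{proof}

The torus $(\C^*)^m\times(\C^*)^n$ acts on $M_{m,n}$ by rescaling rows and
columns.

\begin{corollary}\label{linear}
On $(M_{m,n},\pi_{m,n})$ the following hold.
\begin{enumerate}
\item[(i)] The complete polynomials of degree at most $k$ form a finite union of
linear subspaces. Each of these subspaces is Poisson commutative and defines an
analytic Hamiltonian action of a vector group.
\item[(ii)] A polynomial is complete if and only if its weight components for the
torus action are complete and Poisson commute.
\item[(iii)] A linear combination of distinct minors with nonzero coefficients is
complete if and only if these minors Poisson commute.
\end{enumerate}
\end{corollary}

\begin{proof}
Only finitely many monomials $z^a$ occur in polynomials of degree at most $k$. So
these polynomials give only finitely many algebras $Z_h$, and (i) follows from
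Theorem \ref{main}. Every $z^a$ is a weight vector, so the weight components of $h$
lie in $Z_h$. Conversely, a sum of commuting complete vector fields is complete.
This gives (ii). Part (iii) follows, since minors are complete and distinct minors
have distinct weights.
\end{proof}

\begin{example}\label{blocks}
Write a square matrix in blocks $X_{11},X_{12},X_{21},X_{22}$ with $X_{11}$ and
$X_{22}$ square, and let $h=\det X_{11}\det X_{22}$. Put
\[
L=X_{12}X_{22}^\#X_{21}X_{11}^\#,\qquad L'=X_{21}X_{11}^\#X_{12}X_{22}^\# .
\]
By \eqref{minor}, the equations of motion are
\[
\dot X_{12}=0,\quad\dot X_{21}=0,\quad\dot X_{11}=2LX_{11},\quad
\dot X_{22}=-2L'X_{22}.
\]
Differentiating $L=hX_{12}X_{22}^{-1}X_{21}X_{11}^{-1}$ gives
$\dot L=2L^2-2L^2=0$, and likewise $\dot L'=0$. Thus $h$ is complete, with
$X_{11}(t)=\exp(2tL)X_{11}(0)$ and $X_{22}(t)=\exp(-2tL')X_{22}(0)$. The exponents
are, up to the factor $\pm2$, the eigenvalues of $L$ and $L'$. Already for
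$2\times2$ blocks they are not rational functions of the initial point, in contrast
to the case of minors.
\end{example}

\begin{example}
Let $h=x_{11}x_{22}x_{33}$ and $f=x_{12}x_{21}x_{33}$ on $M_{3,3}$. Since
$x_{11}x_{22}=z_{22}+z_{12}z_{21}$, we have $\cN(f)\subset\cN(h)$, and so
$f\in Z_h$. The monomial $x_{11}x_{22}x_{33}x_{13}x_{32}x_{21}$ has coefficient $2$
in $\{f,h\}$. By Theorem \ref{main}, $h$ is not complete.
\end{example}

\section{Complete Hamiltonians in the theta basis}\label{theta}

\subsection{Theta functions on $M_{m,n}$}
From now on $V=M_{m,n}$ and $N=mn$. The $z_{ij}$ form an initial cluster of the
standard cluster structure on $V$ \cite{GSV1,GSV2,Sc}. The frozen variables are
those with $i=m$ or $j=n$, and $U$ is the set on which they are nonzero. For $i<m$
and $j<n$ put
\[
\hat y_{ij}=z^{b_{ij}}
=\frac{z_{i-1,j}\,z_{i,j-1}\,z_{i+1,j+1}}{z_{i+1,j}\,z_{i,j+1}\,z_{i-1,j-1}} .
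\]
The compatibility of the cluster structure with the bracket reads
\begin{equation}\label{compat}
\om(b_{ij},a)=2a_{ij},\qquad a\in\Z^N .
\end{equation}
The quiver has a reddening sequence \cite{MS}. We recall three results about theta
functions.

\smallskip
(T1) \emph{The algebra $\C[U]$ has a basis of theta functions $\vt_g$, $g\in\Z^N$.
They have the form $\vt_g=z^gF_g(\hat y)$, where $F_g$ is a polynomial with
constant term $1$.} See \cite[Theorem 0.3, Proposition 0.14]{GHKK} and
\cite[Theorem 1.2]{SW}.

\smallskip
(T2) (Valuative independence, \cite[Theorem 1.1(1)]{CMMM}.) \emph{If $S$ is finite
and all $c_g\neq0$, then
$\deg_u\sum_{g\in S}c_g\vt_g=\max_{g\in S}\deg_u\vt_g$ for all integral $u$.}

\smallskip
(T3) (Theta reciprocity, \cite[Theorem 1.1(2)]{CMMM}.) \emph{Let
$\vt^-_g=z^gF^-_g(\hat y)$ be the expansion of $\vt_g$ in the negative chamber of
the scattering diagram. Then}
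\begin{equation}\label{recip}
\max_{a\in\cN(\vt_g)}\om(a,g')=\max_{a\in\cN(\vt^-_{g'})}\om(g,a),
\qquad g,g'\in\Z^N .
\end{equation}

In \cite{CMMM} reciprocity is stated for a scattering diagram and its chiral dual.
To pass to \eqref{recip}, write $\nu\cdot g=\sum_{i<m,\,j<n}\nu_{ij}g_{ij}$. By
\eqref{compat}, the identity \eqref{recip} says that the maximum of $\nu\cdot g'$
over the monomials $\hat y^\nu$ of $F_g$ equals the maximum of $-\nu\cdot g$ over
those of $F^-_{g'}$. This only involves the mutable part of the quiver, so it can
be checked with principal coefficients. There the standard compatible form is
unimodular. It identifies the scattering diagram with its chiral dual and takes the
negative chamber to the positive one, and the statement becomes that of
\cite{CMMM}.

Because of the reddening sequence, the negative chamber is a cluster chamber. Up to
an invertible monomial change of variables, $\vt^-_{g'}$ is thus the Laurent
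expansion of $\vt_{g'}$ in another cluster. Mutations preserve $\Omega$ up to sign.
By Lemma \ref{poles}, the two clusters have the same toric divisors, and hence the
same set of functions $\deg_u$ with $u$ integral. Therefore \eqref{recip} has the
following consequence: for each $g$ there is an integral functional $u_g$ such that
\begin{equation}\label{dual}
\deg_{w_{g'}}\vt_g=\deg_{u_g}\vt_{g'}\quad\text{for all }g'\in\Z^N .
\end{equation}

\subsection{The classification}

\begin{theorem}\label{class}
Let $h=\sum_{g\in S}c_g\vt_g$, with all $c_g\ne0$, be a nonzero polynomial on
$M_{m,n}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $h$ is complete.
\item[(b)] $\om(a,g)\le0$ for all $g\in S$ and all $a\in\cN(h)$.
\item[(c)] For all $g,g'\in S$, equal or not, $\om(g,g')=0$ and $\nu\cdot g'\le0$
for every monomial $\hat y^\nu$ of $F_g$.
\end{enumerate}
\end{theorem}

\begin{proof}
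By (T1), (T2) and \eqref{compat}, condition (b) says that
$\om(g,g')+2\,\nu\cdot g'\le0$ for all $g,g'\in S$ and all monomials $\hat y^\nu$
of $F_g$. Taking $\nu=0$ and exchanging $g$ and $g'$ shows that (b) is equivalent
to (c). Note also that $\ell(b_{ij})=-2$. Hence $g$ is the only point of
$\cN(\vt_g)$ at which $\ell$ is maximal.

(a)$\Rightarrow$(b). Let $g\in S$. By (T2) and \eqref{inA}, $\vt_g\in Z_h$. By
Theorem \ref{main}, $\vt_g$ is complete and commutes with $h$. Proposition
\ref{edge}(ii), applied to the Hamiltonian $\vt_g$, and (P1) show that $w_g$ attains
its maximum on $\cN(\vt_g)$ at the vertex $g$. By (P2), $\cN(h)+\cN(\vt_g)$ has a
vertex $a+g$ with $\om(a,g)=\deg_{w_g}h$. The coefficient of $z^{a+g}$ in
$\{h,\vt_g\}=0$ is a nonzero multiple of $\om(a,g)$. Hence $\deg_{w_g}h=0$.

(b)$\Rightarrow$(a). Let $g\in S$. For all $g_1\in S$, by \eqref{dual}, (T2) and
(b),
\[
\deg_{u_g}\vt_{g_1}=\deg_{w_{g_1}}\vt_g\le\deg_{w_{g_1}}h\le0 .
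\]
Thus $\deg_{u_g}h\le0$, that is, $u_g\le0$ on $\sigma$.

Suppose that $f=\{f_1,f_2\}\ne0$ for some $f_1,f_2\in Z_h$. Among the theta
functions that occur in $f$, choose $\vt_{g'}$ with $\ell(g')$ maximal. Then the
monomial $z^{g'}$ occurs in $f$. Since $f\in Z_h$, for all $g\in S$ we get from
\eqref{dual} and (T2) that
\[
\deg_{w_{g'}}\vt_g=\deg_{u_g}\vt_{g'}\le\deg_{u_g}f\le0 .
\]
Hence $w_{g'}\le0$ on $\sigma$. Now let $a_1,a_2\in\sigma$ with $a_1+a_2=g'$. The
numbers $w_{g'}(a_1)$ and $w_{g'}(a_2)$ are nonpositive and add up to $0$. So
$\om(a_1,a_2)=w_{g'}(a_1)=0$. By (C2), the coefficient of $z^{g'}$ in
$\{f_1,f_2\}$ is therefore zero, which is a contradiction. Thus $Z_h$ is Poisson
commutative, and $h$ is complete by Theorem \ref{main}.
\end{proof}

\begin{remark}
The inequalities in (c) say that the $F$-invariant of Cao \cite{Cao} vanishes on
all pairs $\vt_g,\vt_{g'}$ occurring in $h$. In particular, a polynomial theta
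function is complete exactly when its $F$-invariant with itself is zero.
\end{remark}

\begin{corollary}
Let $(m-2)(n-2)<4$. A polynomial on $M_{m,n}$ is complete if and only if it is a
linear combination of Poisson commuting cluster monomials.
\end{corollary}

\begin{proof}
In these cases the cluster structure has finite type \cite{Sc}, and the polynomial
theta functions are the cluster monomials \cite{GHKK}. If $h$ is complete, the theta
functions occurring in it lie in the commutative algebra $Z_h$. Conversely, every
cluster is a chart, and in its own chart a cluster monomial has a ray or a point as
its cone. It is therefore complete by Theorem \ref{main}, and so is any linear
combination of commuting ones.
\end{proof}

\end{document}
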